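\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\Sb}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\boldsymbol\mu}
\newcommand{\n}{\boldsymbol\nu}
\newcommand{\Ups}{\Upsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\tN}{\tau^{\mathrm N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\im}{Im}
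\DeclareMathOperator{\re}{Re}

\title[Sharp criteria for the ac spectrum and its multiplicity]
{Sharp transfer matrix criteria for the absolutely continuous spectrum
and its multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berm\'udez-C\'ardenas, Sadel and Taarabt showed that a Hermitian operator with
locally finite hopping has absolutely continuous spectrum of full multiplicity
at a root matrix if its radial transfer matrices are bounded in $L^{2p}$ for
some $p>1$. We prove this, with purity, for $p=1$ and without their rank
assumptions. Purity fails for $p<1$. We then split the criterion in two. Each
singular value of the Dirichlet data that stays bounded in measure contributes
one unit of multiplicity, and a weak-type bound on the Neumann data controls
the singular spectrum. If the hopping between shells is bounded in trace norm
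along a subsequence, we give necessary and sufficient conditions for each
multiplicity and for pure absolute continuity. The multiplicity criterion is
also exact for Cauchy disorder in any dimension. Finally, for the Anderson model
on $\Z^d$ with any non-trivial single-site distribution, the absolutely
continuous multiplicity is zero or infinite at almost every energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On the half-line, the absolutely continuous (a.c.) spectrum of a Schr\"odinger
operator is governed by the size of its transfer matrices $T_n^E$. Starting from
a formula of Carmona \cite{Ca}, Last and Simon \cite[Theorem~1.3]{LS} proved that
the spectrum is purely a.c.\ in an interval $I$ if
$\liminf_n\int_I\|T_n^E\|^{2p}\dd E<\infty$ for some $p>1$. They remarked that a
bound with $p=1$ did not seem to rule out singular spectrum. Bruneau,
Jak\v{s}i\'c, Last and Pillet \cite{BJLP} later showed that $I$ carries no a.c.\
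spectrum exactly when $\int_I\|T_n^E\|^{-2}\dd E\to0$. On strips of fixed width,
the multiplicity is given by the vanishing Lyapunov exponents in the ergodic case
\cite{KS}. Oliveira and Carvalho \cite{OC} describe it by Ces\`aro means of
singular values, for real block Jacobi operators with bounded and uniformly
invertible hopping.

Less is known when the width grows. For the Anderson model on a regular tree,
any a.c.\ spectrum has infinite multiplicity, because removing a ball leaves many
copies of the tree; see Jak\v{s}i\'c, Last and Warzel \cite{JLW}. This argument
is not available on $\Z^d$. There, a recent manuscript of OpenAI \cite{OAI}
claims a.c.\ spectrum for $d\ge3$ at weak disorder, and infinite multiplicity is
stated as an expectation in \cite{BST}.

Sadel \cite{Sa} carried Carmona's formula and the Last--Simon criterion over to
arbitrary locally finite graphs, by working with sets of rectangular transfer
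matrices. Berm\'udez-C\'ardenas, Sadel and Taarabt \cite{BST} replaced his root
vector by $r_0$ root vectors. Their main theorem states that an $L^{2p}$ bound
with $p>1$ gives a.c.\ spectrum of multiplicity $r_0$, and that the only singular
spectrum at the root then comes from finitely supported eigenfunctions. Their
criteria are sufficient conditions, and they detect only the maximal
multiplicity $r_0$.

The aim of this paper is to find the sharp form of that theorem. We lower the
exponent to $p=1$, which is optimal and, to our knowledge, new even for Jacobi
matrices. We give a criterion for every intermediate multiplicity that needs no
integrability at all, and we prove converses. The main change of method is to
take weak limits of bounded analytic functions of the averaged resolvent,
instead of weak limits of its imaginary part. In the scalar case this device
belongs to the value distribution theory of Breimesser and Pearson \cite{BP}.
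As an application we show that, for the Anderson model on $\Z^d$, a bound at a
single root vector already forces infinite multiplicity.

\subsection{Conventions and notation}
We write $|K|$ for the Lebesgue measure of a set, $|v|$ for the Euclidean norm of
a vector, and $\|\cdot\|$, $\|\cdot\|_2$ for the operator and Hilbert--Schmidt
norms. For a square matrix, $\re M=(M+M^*)/2$ and $\im M=(M-M^*)/2i$. The
eigenvalues of a Hermitian matrix $Y$ are $\lambda_1(Y)\ge\lambda_2(Y)\ge\cdots$.
If $Y\ge0$, then $w^*Y^{-1}w$ is computed on $\ran Y$, and it is $+\infty$ for
$w\notin\ran Y$. Functions on a subset of the graph are extended by zero.

Let $|K|<\infty$ and $h_n:K\to[0,\infty]$ be measurable. We say that
$h_n\to\infty$ \emph{in measure} on $K$ if $|\{h_n\le C\}|\to0$ for every $C$.
The sequence is \emph{bounded in measure} on $K$ if $\sup_n|\{h_n>C\}|\to0$ as
$C\to\infty$.

\subsection{The setup}
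We use the framework of \cite{Sa,BST}. Let $\G=\bigsqcup_{n\ge0}\Sb_n$ be a
partition of a countable set into finite shells, and let
$\G_{m,n}=\Sb_m\cup\dots\cup\Sb_n$. The operator $H$ on $\ell^2(\G)$ acts by
\begin{equation}\label{eq-H}
(H\psi)_n=-\Phi_n\Ups_{n+1}^*\psi_{n+1}-\Ups_n\Phi_{n-1}^*\psi_{n-1}+V_n\psi_n ,
\end{equation}
where $V_n$ is Hermitian and the middle term is absent for $n=0$. The hopping
matrix $W_n=-\Ups_n\Phi_{n-1}^*$ has rank $r_n\ge1$, and both factors have $r_n$
columns. Every Hermitian operator with locally finite hopping on an infinite
connected graph has this form. Throughout, $H$ is assumed to be essentially
self-adjoint on the finitely supported functions. Its restriction to $\G_{0,n}$
is $H_{0,n}$.

Fix a root matrix $\Ups_0\in\C^{\Sb_0\times r_0}$ of rank $r_0$, and put
\[
\m(\cdot)=\Ups_0^*\,\mathbf 1_{(\cdot)}(H)\,\Ups_0,\qquad
F(z)=\Ups_0^*(H-z)^{-1}\Ups_0\quad(\im z>0).
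\]
Let $\n\le\m$ be the point measure contributed by the closed span of the finitely
supported eigenfunctions of $H$. For almost every $E$ the limit $F(E)=F(E+i0)$
exists, and we set
\[
Y(E)=\im F(E),\qquad m_0(E)=\rank Y(E).
\]
Then $Y/\pi$ is the density of $\m_\ac$, and $m_0$ is the a.c.\ multiplicity of
$H$ on the cyclic subspace of the columns of $\Ups_0$. If one merges
$\Sb_0,\dots,\Sb_\ell$ into one shell and takes its identity matrix as the root,
then $m_0(E)$ increases to the full multiplicity $m_\ac(H,E)$ as $\ell\to\infty$;
see Appendix~\ref{app-A}.

\subsection{Transfer matrices}
For real $E\notin\spec(H_{0,n})$ let
\[
\begin{pmatrix}\alpha&\gamma^*\\ \gamma&\delta\end{pmatrix}
=\begin{pmatrix}\Ups_0^*\\ \Phi_n^*\end{pmatrix}(H_{0,n}-E)^{-1}
\begin{pmatrix}\Ups_0&\Phi_n\end{pmatrix}.
\]
We call $(\xi,\zeta)\in\C^{2r_{n+1}}$ \emph{admissible} for $(u,v)\in\C^{2r_0}$ if
\[
u=\alpha v+\gamma^*\xi,\qquad \zeta=\gamma v+\delta\xi ,
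\]
and we define
\[
q_n^E(u,v)=\min\{|\xi|^2+|\zeta|^2:\ (\xi,\zeta)\text{ is admissible for }(u,v)\},
\qquad\min\emptyset=\infty .
\]
By \eqref{eq-H}, solutions provide admissible pairs. That is, if $\Psi\in\C^\G$
satisfies $(H-E)\Psi=\Ups_0v$ on $\G_{0,n}$, then
\begin{equation}\label{eq-sol}
q_n^E(\Ups_0^*\Psi_0,v)\le|\Ups_{n+1}^*\Psi_{n+1}|^2+|\Phi_n^*\Psi_n|^2 .
\end{equation}
Our criteria involve the non-negative quantities given by
\[
\tau_n(E)^2=\sup_{|u|^2+|v|^2=1}q_n^E(u,v),\qquad
\tN_n(E)^2=\sup_{|v|=1}q_n^E(0,v),
\]
\[
d_j(n,E)^2=\min_{\dim U=j}\ \sup_{u\in U,\,|u|=1}q_n^E(u,0),\qquad 1\le j\le r_0 .
\]
Clearly $\tN_n\le\tau_n$ and $d_1\le\dots\le d_{r_0}\le\tau_n$.

In \cite{BST} it is assumed that (A1) $r_n$ is non-decreasing, and (A2)
$\Ups_n^*(V_n-E)^{-1}\Phi_n$ has rank $r_n$ for almost every $E$. Each matrix in
the transfer matrix set $\T^E_{n\leftarrow0}$ then sends $(u,v)$ to an admissible
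pair. The minimal element $T$ of this set, constructed in \cite[Section~4]{BST},
has range orthogonal to the pairs that are admissible for $(0,0)$. So it picks
the shortest admissible pair. Hence
\[
\tau_n(E)=\|T\|=\min\|\T^E_{n\leftarrow0}\| ,
\]
the $d_j$ are the singular values of the Dirichlet block of $T$ (its first $r_0$
columns), and $\tN_n$ is the norm of its Neumann block. The definitions above
make sense without (A1) and (A2), and we assume neither.

\subsection{Main results}
Below, $I$ is a bounded open interval and $K$ is a Borel set of finite measure.
The first result is the endpoint version of \cite[Theorem~1]{BST}.

\begin{theorem}\label{th-end}
Suppose that
\[
\liminf_{n\to\infty}\int_I\tau_n(E)^2\dd E<\infty .
\]
Then $\m$ is purely absolutely continuous in $I$, and $m_0(E)=r_0$ for almost
every $E\in I$. For every $p<1$ there is a bounded Jacobi matrix with
$\sup_n\int_{-1}^1\tau_n(E)^{2p}\dd E<\infty$ for which $\m-\n$ has an atom at $0$.
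\end{theorem}

Note that the conclusion concerns $\m$ itself and not only $\m-\n$. Its two
halves come from two separate, more precise theorems. To state them, let
\[
\kappa_n=\|\Phi_n\|_2^2+\|\Ups_{n+1}\|_2^2 .
\]
If the singular values of $W_{n+1}$ are split evenly between the two factors,
then $\kappa_n$ is twice the trace norm of $W_{n+1}$.

\begin{theorem}\label{th-mult}
Let $1\le j\le r_0$.
\begin{enumerate}[{\rm (i)}]
\item On $K\cap\{m_0<j\}$ we have $d_j(n,\cdot)\to\infty$ in measure. In
particular, if $d_j(n_k,\cdot)$ is bounded in measure on $K$ for some sequence
$n_k\to\infty$, then $m_\ac(H,E)\ge m_0(E)\ge j$ for almost every $E\in K$.
\item On $K\cap\{m_0\ge j\}$ the sequence $d_j(n,\cdot)^2/\kappa_n$ is bounded in
measure.
\item Let $n_k\to\infty$ and $\sup_k\kappa_{n_k}<\infty$. Then $m_0\ge j$ almost
everywhere on $K$ if and only if $d_j(n_k,\cdot)$ is bounded in measure on $K$.
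Moreover,
\[
|K\cap\{m_0\ge j\}|=\lim_{C\to\infty}\,\liminf_{k\to\infty}\,
|\{E\in K: d_j(n_k,E)\le C\}| .
\]
\end{enumerate}
\end{theorem}

Part (i) with $j=r_0$ contains \cite[Theorem~2]{BST} and the multiplicity
statement of \cite[Theorem~1]{BST}. For Schr\"odinger operators on the half-line,
part (iii) is a variant of the theorem of \cite{BJLP}. It also covers all block
Jacobi operators with bounded hopping, invertible or not, and operators with
$r_n\to\infty$ whose hopping is bounded in trace norm.

\begin{theorem}\label{th-sing}
\leavevmode
\begin{enumerate}[{\rm (i)}]
\item The singular part of $\m$ satisfies
\[
\Tr\m_\sing(I)\le3\pi r_0\,\liminf_{t\to\infty}\ t\,\liminf_{n\to\infty}\,
|\{E\in I:\tN_n(E)^2>t\}| .
\]
\item Let $n_k\to\infty$ and $\sup_k\kappa_{n_k}<\infty$. Then $\m$ is purely
absolutely continuous in $I$ if and only if $\n(I)=0$ and the functions
$d_1(n_k,\cdot)^{-2}$ are uniformly integrable on each compact subinterval of $I$.
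\end{enumerate}
\end{theorem}

\begin{rem*}
When $\kappa_n\to\infty$, as on $\Z^d$ with $d\ge2$, a gap remains between parts
(i) and (ii) of Theorem~\ref{th-mult}. We do not close it for general operators.
Theorem~\ref{th-Lloyd} below closes it for a class of random operators.
\end{rem*}

Section~\ref{sec-app} states the results on random operators. In
Section~\ref{sec-av} we express $q_n^E$ through the averaged resolvent.
Theorem~\ref{th-mult} is proved in Section~\ref{sec-mult}, and
Theorems~\ref{th-sing} and~\ref{th-end} in Section~\ref{sec-sing}. The random
models are treated in Section~\ref{sec-random}. The appendices contain the facts
we use about boundary values, and the example for $p<1$.

\section{Applications}\label{sec-app}

Our first model is a bounded operator $H^0$ of the form \eqref{eq-H}, with no
restriction on the growth of the shells, perturbed by Cauchy disorder of any
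strength $\eta>0$:
\[
(H^{(1)}_\omega\psi)(x)=(H^0\psi)(x)+\eta\,\omega_x\psi(x).
\]
The $\omega_x$ are independent with density $\pi^{-1}(1+s^2)^{-1}$. When $H^0$ is
the Laplacian on $\Z^d$, this is the Lloyd model \cite{Ll}. We fix a non-random
root and a non-random factorization of the hopping with $\Ups_n^*\Ups_n=1$ for
$n\ge1$, which is always possible. For this model the criterion is exact, and it
holds pointwise in the energy.

\begin{theorem}\label{th-Lloyd}
Let $C_E=\eta^{-1}\big(1+(\|H^0\|+\eta+|E|)^2\big)$. Almost surely, for almost
every $E$ and all $j\le r_0$, the operator $H^{(1)}_\omega$ satisfies
\[
C_E^{-1}\lambda_j(Y(E))\le\liminf_{n\to\infty}d_j(n,E)^{-2}
\le\limsup_{n\to\infty}d_j(n,E)^{-2}\le C_E\,\lambda_j(Y(E)).
\]
Thus $\limsup_nd_j(n,E)<\infty$ for $j\le m_0(E)$, and $d_j(n,E)\to\infty$ for
$j>m_0(E)$.
\end{theorem}

Our second model is the Anderson model on an infinite, connected, locally finite,
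vertex-transitive graph $\G$, for instance $\Z^d$:
\[
(H^{(2)}_\omega\psi)(x)=-\sum_{y\sim x}\psi(y)+\omega_x\psi(x).
\]
Here the $\omega_x$ are real, independent and identically distributed, and not
almost surely constant. No density and no moments are required.

\begin{theorem}\label{th-And}
There is a non-random Borel set $\Sigma\subset\R$ such that, almost surely, for
almost every $E$,
\[
m_\ac(H^{(2)}_\omega,E)=\begin{cases}\infty,&E\in\Sigma,\\0,&E\notin\Sigma.\end{cases}
\]
Take any root, for example a single vertex. If, with positive probability,
$d_1(n,\cdot)$ is bounded in measure on $K$ along a subsequence, then
$|K\setminus\Sigma|=0$.
\end{theorem}

So for the Anderson model the hypothesis of \cite[Theorem~1]{BST} with $r_0=1$
already yields infinite multiplicity. Theorem~\ref{th-And} does not assert that
$|\Sigma|>0$. If the main theorem of \cite{OAI} is correct, then the a.c.\
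spectrum found there has infinite multiplicity. None of our proofs depends on
that manuscript.

\begin{rem*}
Both theorems apply to the Lloyd model on $\Z^d$. By Jak\v{s}i\'c and Last
\cite[Corollary~1.1.1]{JL}, the spectral measure of one vertex then almost surely
has the same null sets as the spectral resolution of the operator. Taking this
vertex as the root gives the following alternative, almost surely and for almost
every $E$. Either $\limsup_nd_1(n,E)<\infty$ and the a.c.\ multiplicity is
infinite, or $d_1(n,E)\to\infty$ and it is zero.
\end{rem*}

\section{Spectral averaging and minimal solutions}\label{sec-av}

As shown in \cite{Sa,BST}, averaging over Cauchy distributed boundary conditions
at the $n$-th shell produces the function
\[
F_n(z)=\Ups_0^*(H_{0,n}-i\Phi_n\Phi_n^*-z)^{-1}\Ups_0 .
\]
We take this as a definition. The function $F_n$ is rational, and $\im F_n\ge0$
in the upper half-plane $\C_+$. For real $E\notin\spec(H_{0,n})$, the resolvent
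identity gives $F_n(E)=\alpha+i\gamma^*(1-i\delta)^{-1}\gamma=X_n+iY_n$, where
\begin{equation}\label{eq-XY}
X_n=\alpha-\gamma^*\delta(1+\delta^2)^{-1}\gamma,\qquad
Y_n=\gamma^*(1+\delta^2)^{-1}\gamma .
\end{equation}
The next lemma is essentially \cite[Theorem~3]{BST}. We include the proof to show
that no rank assumption enters.

\begin{lemma}\label{lem-conv}
We have $F_n(z)\to F(z)$ for $z\in\C_+$. The function $F_n$ is the Stieltjes
transform of a measure $\m_n=\pi^{-1}Y_n\dd E+\n_n$ with $0\le\n_n\le\n$, and
$\m_n\to\m$ weakly.
\end{lemma}

\begin{proof}
Extend $A_n=H_{0,n}-i\Phi_n\Phi_n^*$ by zero to $\ell^2(\G)$. Then
$\|(A_n-z)^{-1}\|\le1/\im z$. For finitely supported $\psi$ and large $n$ we have
$(A_n-z)^{-1}(H-z)\psi=\psi$. The vectors $(H-z)\psi$ are dense, so the
resolvents converge strongly and $F_n\to F$.

Since $-zF_n(z)\to\Ups_0^*\Ups_0$ at infinity, $F_n$ is the Stieltjes transform
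of a positive measure $\m_n$ with the same total mass as $\m$. Hence $\m_n\to\m$
weakly. The a.c.\ density of $\m_n$ is $Y_n/\pi$, and its singular part $\n_n$
sits at the real poles of $F_n$. Let $\mathcal N\subset\C^{\G_{0,n}}$ be the span
of the eigenvectors of $H_{0,n}$ that lie in $\ker\Phi_n^*$. These are finitely
supported eigenfunctions of $H$, and $\mathcal N$ reduces $A_n$. If
$\psi\in\C^{\G_{0,n}}$ and $A_n\psi=E\psi$ with $E$ real, then
$|\Phi_n^*\psi|^2=-\im\langle\psi,A_n\psi\rangle=0$, so $\psi\in\mathcal N$. Thus
$\n_n$ is the contribution of $\mathcal N$ to $\m$, and $\n_n\le\n$.
\end{proof}

The averaging formula of \cite{BST} relates $Y_n$ to the Dirichlet data. We need
the corresponding formula for all initial data.

\begin{proposition}\label{prop-q}
For real $E\notin\spec(H_{0,n})$ and $u,v\in\C^{r_0}$,
\begin{equation}\label{eq-q}
q_n^E(u,v)=(u-X_nv)^*Y_n^{-1}(u-X_nv)+v^*Y_nv .
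\end{equation}
Consequently:
\begin{enumerate}[{\rm (a)}]
\item $d_j(n,E)^{-2}=\lambda_j(Y_n)$;
\item if $q_n^E(u,v)<\infty$, then for all $c\in\C^{r_0}$,
\[
v^*Y_nv\le q_n^E(u,v),\qquad |c^*(u-X_nv)|^2\le(c^*Y_nc)\,q_n^E(u,v);
\]
\item $|v^*F_n(E)v|\le q_n^E(0,v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $M=(1+\delta^2)^{1/2}$ and $B=M^{-1}\gamma$, so that $Y_n=B^*B$. Substitute
$s=M\xi+\delta Bv$ for $\xi$. Completing the square gives
\[
|\xi|^2+|\gamma v+\delta\xi|^2=|s|^2+v^*Y_nv .
\]
By \eqref{eq-XY}, the constraint $u=\alpha v+\gamma^*\xi$ becomes $B^*s=u-X_nv$.
The minimum of $|s|^2$ subject to $B^*s=w$ is $w^*(B^*B)^{-1}w$. This proves
\eqref{eq-q}.

Part (a) is the min-max principle. Part (b) follows from the Cauchy--Schwarz
inequality $|c^*w|^2\le(c^*Y_nc)(w^*Y_n^{-1}w)$. For (c) we may assume
$q_n^E(0,v)<\infty$. The same inequality with $c=v$ and $w=X_nv$ gives
\[
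|v^*F_nv|^2=(v^*X_nv)^2+(v^*Y_nv)^2\le(v^*Y_nv)\,q_n^E(0,v)\le q_n^E(0,v)^2 .
\qedhere
\]
\end{proof}

Formula \eqref{eq-q} also shows that $\tau_n$, $\tN_n$ and $d_j$ are measurable
in $E$.

\section{Criterion for each multiplicity}\label{sec-mult}

We begin with the estimate behind the converse statements. It adapts the
eigenfunction bounds of \cite[Section~2]{LS} to transfer matrix sets.

\begin{lemma}\label{lem-rho}
There are measurable functions $\rho_n\ge0$ with
$\int_\R\rho_n\dd E\le\pi\kappa_n$ such that $Y(E)\le\rho_n(E)\,Y_n(E)$ for
almost every $E$.
\end{lemma}

\begin{proof}
For almost every $E$, all matrix entries of $\im(H-E-i\varepsilon)^{-1}$ converge
as $\varepsilon\downarrow0$. The limit $\Gamma=\Gamma(E)$ is a positive
semidefinite kernel on $\G$, and $Y=\Ups_0^*\Gamma\Ups_0$. Each entry of the
identities $(H-z)(H-z)^{-1}=1$ and $(H-\bar z)(H-\bar z)^{-1}=1$ is a finite sum.
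Passing to the limit and subtracting gives $(H-E)\Gamma=0$.

Let $\rho_n=\sum_\chi\chi^*\Gamma\chi$, where $\chi$ runs over the columns of
$\Ups_{n+1}$ and $\Phi_n$. Since $\pi^{-1}\chi^*\Gamma\chi$ is the a.c.\ density
of the spectral measure of $\chi$, we have $\int\rho_n\dd E\le\pi\kappa_n$. For
$c\in\C^{r_0}$, apply \eqref{eq-sol} to $\Psi=\Gamma\Ups_0c$ with $v=0$. The
Cauchy--Schwarz inequality for $\Gamma$ yields
\[
q_n^E(Yc,0)\le\sum_\chi|\chi^*\Gamma\Ups_0c|^2\le\rho_n\,c^*Yc .
\]
By Proposition~\ref{prop-q}(b), $(c^*Yc)^2\le(c^*Y_nc)\,\rho_n\,c^*Yc$, which is
the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-mult}]
(i) As $F$ is finite almost everywhere, it suffices to work on the set $K'$ of
those $E\in K$ with $m_0(E)<j$ and $\|F(E)\|\le M$, for fixed $M$. The functions
\[
R_n=(F_n+i)^{-1},\qquad R=(F+i)^{-1}
\]
are analytic and bounded by $1$ in $\C_+$. By Lemmas~\ref{lem-conv}
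and~\ref{lem-weak}, their boundary values satisfy $R_n\to R$ weak-$*$ in
$L^\infty(\R)$. On the real axis,
\begin{equation}\label{eq-imR}
-\im R_n=R_n^*(Y_n+1)R_n,\qquad-\im R=R^*(Y+1)R .
\end{equation}
Let $P(E)$ be the orthogonal projection onto $\ker Y(E)$. It is measurable, and
its rank is at least $r_0-j+1$ on $K'$. Put $L=(F+i)P$, $B_n=R_nL$ and
\[
\varepsilon_n=\Tr(B_n^*Y_nB_n)+\|B_n-P\|_2^2\ \ge0 .
\]
By \eqref{eq-imR},
\[
\varepsilon_n=-\im\Tr(L^*R_nL)-2\re\Tr(PR_nL)+\Tr P .
\]
The right side is affine in $R_n$, with coefficients that are bounded on $K'$.
Its integral over $K'$ therefore converges to the integral of the same expression
with $R$ in place of $R_n$. Since $RL=P$, by \eqref{eq-imR} that expression equals
$\Tr(PYP)+\|P-P\|_2^2=0$. Hence $\varepsilon_n\to0$ in $L^1(K')$.

Suppose that $\varepsilon_n(E)\le1/4$. For $w\in\ran P$ we then have
$|B_nw|\ge|w|/2$, and so
\[
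(B_nw)^*Y_n(B_nw)\le\varepsilon_n|w|^2\le4\varepsilon_n|B_nw|^2 .
\]
The space $B_n\ran P$ has dimension at least $r_0-j+1$. By the min-max principle
and Proposition~\ref{prop-q}(a),
$d_j(n,E)^{-2}=\lambda_j(Y_n)\le4\varepsilon_n$. Thus $d_j(n,\cdot)\to\infty$ in
measure on $K'$. The second statement follows, because on a set of positive
measure no subsequence can both tend to infinity in measure and be bounded in
measure.

(ii) Lemma~\ref{lem-rho} gives $\lambda_j(Y)\le\rho_n\,d_j(n,\cdot)^{-2}$. If
$\lambda_j(Y)\ge\epsilon$ and $d_j^2>C\kappa_n$, then
$\rho_n>\epsilon C\kappa_n$. By Chebyshev's inequality,
\[
\big|K\cap\{m_0\ge j\}\cap\{d_j(n,\cdot)^2>C\kappa_n\}\big|
\le\big|K\cap\{0<\lambda_j(Y)<\epsilon\}\big|+\frac{\pi}{\epsilon C}
\]
for all $n$. Let $C\to\infty$ and then $\epsilon\to0$.

(iii) Split $K$ into $K\cap\{m_0<j\}$ and $K\cap\{m_0\ge j\}$. Apply (i) to the
first set and (ii) to the second.
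\end{proof}

\section{Criteria for the absence of singular spectrum}\label{sec-sing}

In this section $v\in\C^{r_0}$ is a unit vector, and
\[
\varphi_n=v^*F_nv,\qquad\varphi=v^*Fv,\qquad\mu=v^*\m v .
\]

\begin{proof}[Proof of Theorem~\ref{th-sing}(i)]
For $t>0$ let $S(w)=(w-it)/(w+it)$. On the closed upper half-plane, $|S|\le1$ and
\[
\re S(w)=\frac{|w|^2-t^2}{|w+it|^2}.
\]
So $\re S(w)\le0$ for $|w|\le t$, and $\re S(w)\ge1/3$ for $|w|\ge2t$. Let
$A_t=\{E\in I:|\varphi(E)|>2t\}$. By Lemmas~\ref{lem-conv} and~\ref{lem-weak},
\[
\frac{|A_t|}3\le\int_{A_t}\re S(\varphi)\dd E
=\lim_{n\to\infty}\int_{A_t}\re S(\varphi_n)\dd E
\le\liminf_{n\to\infty}|\{E\in I:|\varphi_n(E)|>t\}| .
\]
Proposition~\ref{prop-q}(c) gives $|\varphi_n|\le(\tN_n)^2$, and \eqref{eq-Pol}
gives $\mu_\sing(I)\le\pi\liminf_{t\to\infty}t|A_t|$. Combine these three
estimates and sum over an orthonormal basis of vectors $v$.
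\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sing}(ii)]
Recall that $d_1(n,\cdot)^{-2}=\|Y_n\|$. If $\n(I)=0$, then
$\m_n=\pi^{-1}Y_n\dd E$ on $I$ by Lemma~\ref{lem-conv}. If these densities are
locally uniformly integrable along $n_k$, the Dunford--Pettis theorem shows that
the weak limit $\m$ is absolutely continuous in $I$.

Conversely, let $\m_\sing(I)=0$. Then $\n(I)=0$. Let $J\subset I$ be a compact
interval. As $\|Y_n\|\le\Tr Y_n$, it is enough to show for each $v$ that the
functions $\im\varphi_{n_k}$ are uniformly integrable on $J$. Suppose they are
not. Each of them is integrable, so after passing to a subsequence there is
$\epsilon>0$ with
\begin{equation}\label{eq-notUI}
\int_J(\im\varphi_{n_k}-k)_+\dd E\ge\epsilon\quad\text{for all }k .
\end{equation}
Choose $M$ so large that the set
$A=\{E\in J:\im\varphi\ge1/M,\ |\varphi|\le M\}$ satisfies
$\int_{J\setminus A}\im\varphi\dd E<\epsilon$.

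We first bound $\varphi_{n_k}$ in $L^1(A)$, using a second boundary condition as
in \cite{LS}. Let $\chi=\Ups_0v$. The operator $H+\chi\chi^*$ has the same
hopping as $H$. With the root $\chi$, its functions $F$ and $F_n$ are
$\varphi/(1+\varphi)$ and $\varphi_n/(1+\varphi_n)$. Lemma~\ref{lem-rho} for this
operator gives
\[
\frac{\im\varphi}{|1+\varphi|^2}\le\rho_n'\,\frac{\im\varphi_n}{|1+\varphi_n|^2}
\le\frac{\rho_n'}{|1+\varphi_n|},\qquad\int\rho_n'\dd E\le\pi\kappa_n .
\]
Hence $|1+\varphi_n|\le M(1+M)^2\rho_n'$ on $A$, and
$\sup_k\int_A|\varphi_{n_k}|\dd E<\infty$.

Let $\sigma_k$ be the image under $\varphi_{n_k}$ of Lebesgue measure on $A$.
These measures on the closed upper half-plane have bounded first moments. Along a
further subsequence, for which \eqref{eq-notUI} remains true, they converge weakly
to a measure $\sigma$ with $\int|w|\dd\sigma<\infty$. For $s>0$, the function
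$g_s(w)=w/(1-isw)$ is bounded and analytic on the closed upper half-plane, and
$|g_s(w)|\le|w|$ there. Lemma~\ref{lem-weak} gives
$\int g_s\dd\sigma=\int_Ag_s(\varphi)\dd E$. Letting $s\to0$, we obtain
$\int w\dd\sigma=\int_A\varphi\dd E$ by dominated convergence. Therefore
\[
\lim_{L\to\infty}\lim_{k\to\infty}\int_A\min(\im\varphi_{n_k},L)\dd E
=\int\im w\dd\sigma=\int_A\im\varphi\dd E .
\]
On the other hand, $J$ is closed and $\m_n\to\m$ weakly, so
\[
\limsup_{k\to\infty}\int_J\im\varphi_{n_k}\dd E\le\pi\mu(J)=\int_J\im\varphi\dd E .
\]
Subtracting the two relations gives
\[
\lim_{L\to\infty}\limsup_{k\to\infty}\int_J(\im\varphi_{n_k}-L)_+\dd E
\le\int_{J\setminus A}\im\varphi\dd E<\epsilon ,
\]
which contradicts \eqref{eq-notUI}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-end}]
Along a subsequence, $d_{r_0}\le\tau_n$ is bounded in $L^2(I)$ and hence in
measure. So $m_0=r_0$ almost everywhere in $I$ by Theorem~\ref{th-mult}(i). The
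function $h(t)=\liminf_n|\{E\in I:\tau_n(E)^2>t\}|$ is non-increasing, and by
Fatou's lemma
\[
\int_0^\infty h(t)\dd t\le\liminf_{n\to\infty}\int_I\tau_n^2\dd E<\infty .
\]
Thus $t\,h(t)\to0$. Since $\tN_n\le\tau_n$, Theorem~\ref{th-sing}(i) gives
$\m_\sing(I)=0$. The example for $p<1$ is in Appendix~\ref{app-B}.
\end{proof}

\section{Multiplicity for random models}\label{sec-random}

For the first model we apply Lloyd's averaging \cite{Ll} only to the sites outside
$\G_{0,n}$. This produces a martingale in $n$, which we then compare with $F_n$.

\begin{proof}[Proof of Theorem~\ref{th-Lloyd}]
Let $\mathcal F_n$ be generated by the $\omega_x$ with $x\in\G_{0,n}$, and let
$Q_n$ be the projection onto $\ell^2(\G\setminus\G_{0,n})$. Let $\widetilde H_n$ be
the bounded operator obtained from $H^{(1)}_\omega$ by setting $\omega_x=-i$ for
all $x\notin\G_{0,n}$, and let
$\widetilde F_n(z)=\Ups_0^*(\widetilde H_n-z)^{-1}\Ups_0$.

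\emph{Step 1: averaging.} Fix $z\in\C_+$. If finitely many $\omega_x$ take values
in the closed lower half-plane, the resolvent at $z$ is still bounded by
$1/\im z$, and $\im F(z)\ge0$. So $(F(z)+i)^{-1}$ is analytic and bounded by $1$
in each such variable. By the Poisson formula, averaging over $\omega_x$ replaces
it by $-i$. Do this for all $x\in\G_{n+1,\ell}$ and let $\ell\to\infty$. On each
finitely supported vector the resulting operators eventually agree with
$\widetilde H_n$. Their resolvents therefore converge strongly, as in
Lemma~\ref{lem-conv}. Dominated convergence gives
\begin{equation}\label{eq-mart}
\EE\big[(F(z)+i)^{-1}\,\big|\,\mathcal F_n\big]=(\widetilde F_n(z)+i)^{-1}.
\end{equation}

\emph{Step 2: real energies.} For real $E$, the operator $\widetilde H_n-E$ is a
finite rank perturbation of the invertible operator $H^0-i\eta-E$. If
$(\widetilde H_n-E)\psi=0$, taking the imaginary part of the inner product with
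$\psi$ gives $Q_n\psi=0$. Then $\psi$ is zero or an eigenvector of $H_{0,n}$. So
$\widetilde H_n-E$ is invertible for $E\notin\spec(H_{0,n})$.

By Fubini's theorem, almost every $E$ has the following property: almost surely,
$F(E)$ exists and $E\notin\bigcup_n\spec(H_{0,n})$. For such $E$, dominated
convergence extends \eqref{eq-mart} to $z=E$. L\'evy's martingale convergence
theorem gives $(\widetilde F_n(E)+i)^{-1}\to(F(E)+i)^{-1}$ almost surely. The
limit is invertible. Using Fubini's theorem again, we find that almost surely
\begin{equation}\label{eq-Ytilde}
\widetilde Y_n(E):=\im\widetilde F_n(E)\longrightarrow Y(E)
\quad\text{for almost every }E .
\end{equation}

\emph{Step 3: comparison.} Let $E\notin\spec(H_{0,n})$, $c\in\C^{r_0}$ and
$\Psi=(\widetilde H_n-E)^{-1}\Ups_0c$. Then
$c^*\widetilde Y_nc=\eta\|Q_n\Psi\|^2$. Outside $\G_{0,n}$ the equation for $\Psi$
reads
\[
\Ups_{n+1}\Phi_n^*\Psi_n=Q_n(H^0-i\eta-E)Q_n\Psi .
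\]
As $\Ups_{n+1}$ is an isometry, it follows that
\[
|\Phi_n^*\Psi_n|\le(\|H^0\|+\eta+|E|)\|Q_n\Psi\|,\qquad
|\Ups_{n+1}^*\Psi_{n+1}|\le\|Q_n\Psi\| .
\]
On $\G_{0,n}$ we have $(H^{(1)}_\omega-E)\Psi=\Ups_0c$, so \eqref{eq-sol} gives
\[
q_n^E(\widetilde F_nc,c)\le C_E\,c^*\widetilde Y_nc .
\]
The first inequality in Proposition~\ref{prop-q}(b) now yields
$Y_n\le C_E\widetilde Y_n$. Since
$c^*\widetilde Y_nc=\im c^*(\widetilde F_nc-X_nc)$, the second one yields
$(c^*\widetilde Y_nc)^2\le(c^*Y_nc)\,C_E\,c^*\widetilde Y_nc$. Thus
\[
C_E^{-1}\widetilde Y_n\le Y_n\le C_E\widetilde Y_n .
\]
Together with \eqref{eq-Ytilde} and Proposition~\ref{prop-q}(a), this proves the
theorem.
\end{proof}

We turn to the Anderson model. By Fubini's theorem, for almost every $E$ the
boundary values $G(x,y)=(H^{(2)}_\omega-E-i0)^{-1}(x,y)$ exist almost surely for
all $x,y\in\G$. Fix such an $E$. The operator is real, so $G(x,y)=G(y,x)$, and the
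kernel $\Gamma$ from Lemma~\ref{lem-rho} is $\Gamma(x,y)=\im G(x,y)$. The key
observation is that $G$ decays in probability, whatever the spectral type. The
proof resamples one coordinate, as in the Efron--Stein method.

\begin{lemma}\label{lem-decay}
For fixed $x$, we have $G(x,y)\to0$ in probability as
$\operatorname{dist}(x,y)\to\infty$.
\end{lemma}

\begin{proof}
Let $\omega'$ be an independent copy of $\omega$. Let $\omega^y$ be $\omega$ with
$\omega_y$ replaced by $\omega'_y$. It has the same law as $\omega$, and we write
$G^y$ for its Green function.

The random variable $g(\omega)=G(x,x)$ is measurable. So for $\epsilon>0$ there is
a function $\tilde g$ of finitely many coordinates with
$\PP(|g-\tilde g|>\epsilon)<\epsilon$. If $y$ is not one of these coordinates, then
$\tilde g(\omega^y)=\tilde g(\omega)$, and hence
$\PP(|g(\omega^y)-g(\omega)|>2\epsilon)<2\epsilon$. Thus $G(x,x)-G^y(x,x)\to0$ in
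probability.

Put $s_y=\omega_y'-\omega_y$. The resolvent identity gives
\[
G(x,x)-G^y(x,x)=s_yG(x,y)G^y(y,x),\qquad G(y,x)=\big(1+s_yG(y,y)\big)G^y(y,x),
\]
and therefore
\[
s_y\,G(x,y)^2=\big(1+s_yG(y,y)\big)\big(G(x,x)-G^y(x,x)\big).
\]
By transitivity, the law of the first factor on the right does not depend on $y$.
Hence $s_yG(x,y)^2\to0$ in probability.

Let $a\ne b$ lie in the support of the single-site law, and let $c=|a-b|/4$. Every
real number has distance at least $2c$ from $a$ or from $b$. So there is a
constant $p_0>0$ with $\PP(|s_y|\ge c\mid\omega)\ge p_0$. It follows that
\[
p_0\,\PP\big(|G(x,y)|^2>\epsilon\big)\le\PP\big(|s_y|\,|G(x,y)|^2>c\,\epsilon\big)
\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-And}]
Fix a vertex $o$, and let $\Sigma$ be the set of $E$ with
$\PP(\Gamma(o,o)>0)>0$. By \eqref{eq-mac} and Fubini's theorem, it suffices to
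determine $\rank\Gamma$ almost surely for each $E$ as above. If $E\notin\Sigma$,
then almost surely all diagonal entries of $\Gamma$ vanish, and so $\Gamma=0$.

Let $E\in\Sigma$, and choose $c>0$ with $p_1:=\PP(\Gamma(o,o)>c)>0$. Given $N$,
Lemma~\ref{lem-decay} lets us choose distinct vertices $x_1,\dots,x_N$, one after
another, such that
\[
\PP\Big(\max_{k\ne l}|\Gamma(x_k,x_l)|>c/N\Big)\le p_1/4 .
\]
The number $Z$ of indices $k$ with $\Gamma(x_k,x_k)>c$ satisfies $Z\le N$ and
$\EE Z=p_1N$. Hence $\PP(Z\ge p_1N/2)\ge p_1/2$. With probability at least
$p_1/4$, therefore, $\Gamma$ has a principal submatrix of size at least $p_1N/2$
with diagonal entries above $c$ and all other entries at most $c/N$ in modulus.
Such a matrix is strictly diagonally dominant, and so invertible. Letting
$N\to\infty$ gives $\PP(\rank\Gamma=\infty)\ge p_1/4$.

The event $\{\rank\Gamma=\infty\}$ is invariant under the automorphisms of $\G$.
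These act ergodically on the product measure, since every finite set can be moved
off itself. So the event has probability one. This proves the first statement.
For the second, Theorem~\ref{th-mult}(i) shows that, with positive probability,
$m_\ac\ge1$ almost everywhere on $K$. Hence $|K\setminus\Sigma|=0$.
\end{proof}

\appendix

\section{Boundary values of analytic functions}\label{app-A}

We use the following standard facts; see \cite{GT}. The Stieltjes transform of a
finite positive matrix-valued measure has finite boundary values almost
everywhere, and their imaginary part is $\pi$ times the a.c.\ density. For the
spectral measure of finitely many vectors, the rank of this density is the a.c.\
multiplicity on their cyclic subspace. The cyclic subspaces of $\C^{\G_{0,\ell}}$
increase and have dense union. So, for almost every $E$,
\begin{equation}\label{eq-mac}
m_\ac(H,E)=\rank\Gamma(E):=\sup_\ell\,\rank\big(\Gamma(x,y)\big)_{x,y\in\G_{0,\ell}} .
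\end{equation}

\begin{lemma}\label{lem-weak}
Let $g_n$ be uniformly bounded analytic functions on $\C_+$, scalar or
matrix-valued, that converge pointwise to $g$. Then their boundary values converge
to those of $g$ weak-$*$ in $L^\infty(\R)$.
\end{lemma}

\begin{proof}
Each $g_n$ is the Poisson integral of its boundary values. So every weak-$*$
cluster point of the boundary values has Poisson integral $g$. A bounded function
is determined by its Poisson integral.
\end{proof}

Finally, we need a theorem of Poltoratski \cite{Po}; see also \cite{PSZ}. If
$\varphi$ is the Stieltjes transform of a finite positive measure $\mu$ on $\R$,
then the measures $\frac{\pi s}2\mathbf 1_{\{|\varphi(E+i0)|>s\}}\dd E$ converge
to $\mu_\sing$ as $s\to\infty$, when tested against continuous functions of
compact support. For open $I$ this implies
\begin{equation}\label{eq-Pol}
\mu_\sing(I)\le\liminf_{s\to\infty}\frac{\pi s}2\,|\{E\in I:|\varphi(E+i0)|>s\}| .
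\end{equation}

\section{Optimality of the exponent}\label{app-B}

The example is of the classical Wigner--von Neumann type. Given $p<1$, choose
$\theta\in(\frac12,1)$ with $2p\theta<1$. On $\ell^2(\Z_+)$ let
\[
(H\psi)_n=-a_{n+1}\psi_{n+1}-a_n\psi_{n-1},\qquad a_n=1+(-1)^n\theta/n\quad(n\ge1),
\]
with $\psi_{-1}=0$. Take $\Ups_0=1$ and $\Ups_{n+1}=\Phi_n=\sqrt{a_{n+1}}$. There
are no finitely supported eigenfunctions, so $\n=0$.

At $E=0$, the solution with $\psi_0=1$ vanishes at the odd sites, and
\[
|\psi_{2k}/\psi_{2k-2}|=a_{2k-1}/a_{2k}=1-\theta/k+O(k^{-2}).
\]
So $|\psi_{2k}|=O(k^{-\theta})$ is square summable, and $\m$ has an atom at $0$.

Now let $0<|E|\le1$. The constants $C$ below depend only on $\theta$. The one-step
transfer matrix sends $\sqrt{a_n}\,(\psi_n,\psi_{n-1})$ to
$\sqrt{a_{n+1}}\,(\psi_{n+1},\psi_n)$. For $n\ge1$ it equals
\[
\begin{pmatrix}-E/\sqrt{a_na_{n+1}}&-\sqrt{a_n/a_{n+1}}\\ \sqrt{a_{n+1}/a_n}&0\end{pmatrix},
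\]
and its norm is at most $1+\theta/n+C(n^{-2}+|E|)$. Hence
\begin{equation}\label{eq-short}
\tau_n(E)\le C(n+1)^\theta e^{Cn|E|}.
\end{equation}
For larger $n$ we use a quadratic form of Tur\'an type. Given a real solution of
$a_{n+1}\psi_{n+1}+a_n\psi_{n-1}=-E\psi_n$, $n\ge1$, set
\[
\Lambda_n=a_{n+1}^2(\psi_n^2+\psi_{n+1}^2)
+a_{n+1}\Big(E+\frac{a_{n+1}^2-a_{n+2}^2}{E}\Big)\psi_n\psi_{n+1}.
\]
Substituting $a_{n+2}\psi_{n+2}=-E\psi_{n+1}-a_{n+1}\psi_n$ gives
\[
\Lambda_{n+1}-\Lambda_n=\frac{a_{n+2}(a_{n+1}^2-a_{n+3}^2)}{E}\,\psi_{n+1}\psi_{n+2}.
\]
We have $a_{n+1}^2-a_{n+2}^2=O(n^{-1})$ and $a_{n+1}^2-a_{n+3}^2=O(n^{-2})$. So
there is a constant $C_0$ such that, for $n\ge C_0/|E|$, the form $\Lambda_n$ is
uniformly comparable to $\psi_n^2+\psi_{n+1}^2$, and
\[
\Lambda_{n+1}\le\Big(1+\frac{C}{n^2|E|}\Big)\Lambda_n .
\]
The product of these factors over $n\ge C_0/|E|$ is bounded uniformly in $E$.
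Using \eqref{eq-short} for $n\le C_0/|E|+1$, we obtain
$\sup_n\tau_n(E)\le C|E|^{-\theta}$. As $2p\theta<1$, it follows that
$\sup_n\int_{-1}^1\tau_n(E)^{2p}\dd E<\infty$.

\begin{thebibliography}{BJLP}

\bibitem[BST]{BST} B.~Berm\'udez-C\'ardenas, C.~Sadel, A.~Taarabt,
\emph{Multiplicity criteria for the absolutely continuous spectrum of finite
hopping Hermitian operators}, arXiv:2611.24407.

\bibitem[BP]{BP} S.~V.~Breimesser, D.~B.~Pearson, \emph{Asymptotic value
distribution for solutions of the Schr\"odinger equation}, Math. Phys. Anal. Geom.
\textbf{3} (2000), 385--403.

\bibitem[BJLP]{BJLP} L.~Bruneau, V.~Jak\v{s}i\'c, Y.~Last, C.-A.~Pillet,
\emph{Conductance and absolutely continuous spectrum of 1D samples}, Comm. Math.
Phys. \textbf{344} (2016), 959--981.

\bibitem[Ca]{Ca} R.~Carmona, \emph{One-dimensional Schr\"odinger operators with
random or deterministic potentials: new spectral types}, J. Funct. Anal.
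\textbf{51} (1983), 229--258.

\bibitem[GT]{GT} F.~Gesztesy, E.~Tsekanovskii, \emph{On matrix-valued Herglotz
functions}, Math. Nachr. \textbf{218} (2000), 61--138.

\bibitem[JL]{JL} V.~Jak\v{s}i\'c, Y.~Last, \emph{Spectral structure of Anderson
type Hamiltonians}, Invent. Math. \textbf{141} (2000), 561--577.

\bibitem[JLW]{JLW} V.~Jak\v{s}i\'c, Y.~Last, S.~Warzel, \emph{A note on extended
states on the Bethe lattice}, arXiv:2609.06987.

\bibitem[KS]{KS} S.~Kotani, B.~Simon, \emph{Stochastic Schr\"odinger operators and
Jacobi matrices on the strip}, Comm. Math. Phys. \textbf{119} (1988), 403--429.

\bibitem[LS]{LS} Y.~Last, B.~Simon, \emph{Eigenfunctions, transfer matrices, and
absolutely continuous spectrum of one-dimensional Schr\"odinger operators},
Invent. Math. \textbf{135} (1999), 329--367.

\bibitem[Ll]{Ll} P.~Lloyd, \emph{Exactly solvable model of electronic states in a
three-dimensional disordered Hamiltonian: non-existence of localized states},
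J. Phys. C \textbf{2} (1969), 1717--1725.

\bibitem[OC]{OC} F.~V.~Oliveira, S.~L.~Carvalho, \emph{Criteria for the absolutely
continuous spectral components of matrix-valued Jacobi operators},
arXiv:2108.12485.

\bibitem[OAI]{OAI} OpenAI, \emph{Absolutely continuous spectrum for weak-disorder
Anderson models in dimensions at least three}, preprint, September 2026,
github.com/openai/math.

\bibitem[Po]{Po} A.~Poltoratski, \emph{On the distributions of boundary values of
Cauchy integrals}, Proc. Amer. Math. Soc. \textbf{124} (1996), 2455--2463.

\bibitem[PSZ]{PSZ} A.~Poltoratski, B.~Simon, M.~Zinchenko, \emph{The Hilbert
transform of a measure}, J. Anal. Math. \textbf{111} (2010), 247--265.

\bibitem[Sa]{Sa} C.~Sadel, \emph{Transfer matrices for discrete Hermitian
operators and absolutely continuous spectrum}, J. Funct. Anal. \textbf{281}
(2021); arXiv:1903.10114.

\end{thebibliography}

\end{document}
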